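# The Baik–Bothner formula for the real Ginibre ensemble, by cutting paths at their minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Bothner expressed the limit law of the largest real eigenvalue of a real Ginibre matrix, and a one-parameter deformation of it, through a Zakharov–Shabat Riemann–Hilbert problem. We give a short, self-contained proof of their theorem for the whole parameter range. Both factors in the formula come from one change of variables, which cuts a path at its lowest point. No operator, resolvent or determinant is differentiated, and the critical case γ = 1 needs no separate treatment.

## 1. Introduction

### 1.1 The theorem

Put
$$
g(x)=\frac{e^{-x^2}}{\sqrt\pi},\qquad G(x)=\int_{-\infty}^x g(s)\,ds,\qquad T(x,x')=\int_0^\infty g(x+u)\,g(x'+u)\,du .
$$
Let $T$ also denote the bounded operator on $L^2(\mathbb R)$ with this kernel, and let $\chi_t$ be multiplication by the indicator of $(t,\infty)$. For $t\in\mathbb R$ and $\gamma\in[0,1]$, define
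$$
F(t;\gamma)=\sqrt{\det(1-\gamma T\chi_t)\,\Gamma_{t\gamma}},\qquad
\Gamma_{t\gamma}=1-\gamma\int_t^\infty G(x)\big((1-\gamma T\chi_t)^{-1}g\big)(x)\,dx .
$$
By Rider and Sinclair [RS], as corrected by Poplavskyi, Tribe and Zaboronski [PTZ], $F(t;1)$ is the limiting probability that an $n\times n$ real Ginibre matrix has no real eigenvalue above $\sqrt n+t$. This fact motivates the definition and is not used below.

**Riemann–Hilbert problem (RHP).** Given $(x,\gamma)\in\mathbb R\times[0,1]$, find a $2\times2$ matrix function $X(z)$ with the following properties.

1. $X$ is analytic on $\mathbb C\setminus\mathbb R$ and extends continuously to the closed upper and lower half-planes.
2. With $r(z)=-i\sqrt\gamma\,e^{-z^2/4}$, its boundary values on $\mathbb R$ satisfy
$$
X_+(z)=X_-(z)\begin{pmatrix}1-|r(z)|^2&-\overline{r(z)}\,e^{-2ixz}\\ r(z)\,e^{2ixz}&1\end{pmatrix}.
$$
3. $X(z)=I+X_1z^{-1}+X_2z^{-2}+O(z^{-3})$ as $z\to\infty$.

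**Theorem 1** (Baik–Bothner [BB]). *The RHP has a unique solution for every $(x,\gamma)\in\mathbb R\times[0,1]$. The function $y(x;\gamma)=2iX_1^{12}(x,\gamma)$ is purely imaginary and continuous in $x$. For every $(t,\gamma)\in\mathbb R\times[0,1]$,*
$$
F(t;\gamma)^2=\exp\Big[-\frac14\int_t^\infty(s-t)\,\big|y(\tfrac s2;\gamma)\big|^2ds\Big]\,\big\{\cosh\mu(t;\gamma)-\sqrt\gamma\,\sinh\mu(t;\gamma)\big\},
$$
*where $\mu(t;\gamma)=-\frac i2\int_t^\infty y(\frac s2;\gamma)\,ds$. Both integrals converge absolutely.*

### 1.2 Earlier proofs

The original proof [BB] conjugates $T\chi_t$ to an integrable operator on a complex contour and applies the theory of Its, Izergin, Korepin and Slavnov. It then derives differential equations from the Zakharov–Shabat system and fixes the constants of integration by nonlinear steepest descent.

The simplest earlier route I know is due to Krajenbrink [K]. Bothner [B] made it rigorous and extended it, and it is the route used in the recent paper [BJ]. It writes the operator as the square of a Hankel operator $H_t$ and differentiates in $t$. The calculation in [K] uses Jacobi's formula, the derivative of the resolvent, and the identity of Ferrari and Spohn [FS],
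$$
\partial_t(1+H_t)^{-1}=(1-H_t^2)^{-1}H_tD+(1-H_t^2)^{-1}H_t\,|\delta\rangle\langle\delta|\,(1+H_t)^{-1}.
$$
Here $D$ is differentiation and $\delta$ is the Dirac mass at $0$. The resulting equations are integrated back from $t=+\infty$. The rigorous statements in [B, §2] carry trace-class, domination, decay and invertibility hypotheses, which must be checked in each application.

### 1.3 What is new

The new contribution is the proof. Lemma 2 below, a linear substitution in integrals of nonnegative functions, replaces all of this operator calculus and the work needed to justify it. The lemma produces both factors of the formula in already integrated form. The only operator theory needed is the Schur test and the series for $\log\det$.

The ingredients have the following origins.

- The path expansion of $F(t;1)$ and the cyclic-symmetry identity in Lemma 2(c), for even $n$, appear in [PTZ]. The method goes back to Kac [Ka] and is developed further in [FTZ]. Those papers use it for asymptotics.
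- Splitting a walk at an extremum is a standard device of fluctuation theory [Fe, Ch. XII]. Lemma 2(b) is an integrated counterpart of the familiar fact that $\partial_tH_t^2$ has rank one. To my knowledge, the splitting has not previously been used to prove Theorem 1.
- The solution of the RHP in Section 5 is the classical Gelfand–Levitan–Marchenko representation (see [AC], and [K, B] in this setting). It is verified directly here.

No result of these works is assumed. Our convergence argument uses the positivity of the Gaussian, so it does not cover the sign-changing kernels also treated in [K, B].

**Plan.** Fix $\gamma\in[0,1]$. We construct a continuous function $q\ge0$ that decays exponentially at $+\infty$, put $M(t)=\int_t^\infty q(s)\,ds$, and prove three statements:

- **(A)** $\det(1-\gamma T\chi_t)=\exp\big[-\int_t^\infty(s-t)\,q(s)^2\,ds\big]$.
- **(B)** $\Gamma_{t\gamma}=\cosh M(t)-\sqrt\gamma\,\sinh M(t)$.
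- **(C)** The RHP is uniquely solvable, and $X_1^{12}(x,\gamma)=q(2x)$.

By (C), $y(\frac s2;\gamma)=2iq(s)$. Hence $\frac14|y(\frac s2;\gamma)|^2=q(s)^2$ and $\mu=M$, and Theorem 1 follows by multiplying (A) and (B).

## 2. Paths

Write $\mathbb R_+=(0,\infty)$ and $\phi=\sqrt\gamma\,g$, so that $\int_{\mathbb R}\phi=\sqrt\gamma$. We use two bounds:
$$
0\le\phi(s)\le e^{-s}\quad(s\in\mathbb R),\qquad
\int_0^\infty\phi(t+u+v)\,dv\le\kappa(t):=\int_t^\infty\phi(s)\,ds<1\quad(u\ge0).
\tag{1}
$$
The first holds because $-s^2\le\frac14-s$ and $e^{1/4}<\sqrt\pi$. Note that $\kappa$ is nonincreasing, and that $\kappa(t)<1$ even when $\gamma=1$.

Define
$$
(H_tf)(u)=\int_0^\infty\phi(t+u+v)f(v)\,dv .
$$
On $L^2(\mathbb R_+)$ this operator is self-adjoint. It is Hilbert–Schmidt by the first bound in (1). The second bound and the Schur test give $\|H_t\|\le\kappa(t)<1$. We also use the formula for $(H_tf)(u)$ at points $u\le0$.

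Give a path $(u_0,\dots,u_n)$ the weight
$$
w_t(u_0,\dots,u_n)=\prod_{k=1}^n\phi(t+u_{k-1}+u_k).
$$
For $n\ge1$, the total weights of paths with a free end, of bridges, and of cycles are
$$
\begin{aligned}
a_n(t)&=\int_{\mathbb R_+^{n}}w_t(0,u_1,\dots,u_n)\,du_1\cdots du_n,\\
b_n(t)&=\int_{\mathbb R_+^{n-1}}w_t(0,u_1,\dots,u_{n-1},0)\,du_1\cdots du_{n-1},\\
c_n(t)&=\int_{\mathbb R_+^{n}}w_t(u_n,u_1,\dots,u_n)\,du_1\cdots du_n .
\end{aligned}
$$
In particular $b_1=\phi$. We set $a_0=1$.

For fixed $t$, define functions $h_n$ on $\mathbb R$ by $h_1(u)=\phi(t+u)$ and $h_{n+1}=H_th_n$. Thus $h_n(u)$ is the total weight of $n$-step paths from $0$ to $u$, and
$$
a_n(t)=\int_0^\infty h_n(u)\,du,\qquad b_n(t)=h_n(0).
$$
Integrating out $u_n,u_{n-1},\dots,u_1$ in turn gives the first bound below. Bounding the last factor of the weight by $e^{-t-u}$ then gives the second:
$$
0\le a_n(t)\le\kappa(t)^n,\qquad 0\le h_n(u)\le e^{-t-u}\kappa(t)^{n-1}.
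\tag{2}
$$
Hence the sums
$$
Q_t=h_1+h_3+h_5+\cdots,\qquad P_t=h_2+h_4+h_6+\cdots
$$
converge and are bounded by $e^{-t-u}/(1-\kappa(t))$. On all of $\mathbb R$ they satisfy
$$
Q_t=\phi(t+\cdot)+H_tP_t,\qquad P_t=H_tQ_t .
\tag{3}
$$

Our function $q$ is the total weight of bridges of odd length:
$$
q(t)=Q_t(0)=b_1(t)+b_3(t)+b_5(t)+\cdots .
$$
Each $b_n$ is continuous, by (1) and dominated convergence. By (2), on every half-line $[t_0,\infty)$ the series converges uniformly and is $O(e^{-t})$. So $q$ is continuous, nonnegative, and exponentially small at $+\infty$.

## 3. Cutting at the minimum

**Lemma 2.** *For $t\in\mathbb R$ and $n\ge1$,*
$$
\begin{aligned}
\text{(a)}\quad a_n(t)&=\sum_{\substack{1\le j\le n\\ j\text{ odd}}}\int_t^\infty b_j(s)\,a_{n-j}(s)\,ds,\\
\text{(b)}\quad b_n(t)&=\sum_{\substack{1\le j<n\\ j\text{ odd}}}\int_t^\infty b_j(s)\,b_{n-j}(s)\,ds\qquad\text{if $n$ is even},\\
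\text{(c)}\quad c_n(t)&=\frac n2\int_t^\infty b_n(s)\,ds .
\end{aligned}
$$

*Proof.* (a) For odd $j$, let $D_j\subset\mathbb R_+^n$ be the set on which $u_j$ is smaller than every other coordinate of odd index. These sets partition $\mathbb R_+^n$ up to a null set. On $D_j$, substitute
$$
m=u_j,\qquad v_k=u_k-m\ \ (k\text{ odd}),\qquad v_k=u_k\ \ (k\text{ even}).
$$
Then $v_j=0$, and $u\mapsto(m,(v_k)_{k\ne j})$ is a measure-preserving bijection from $D_j$ onto $\mathbb R_+\times\mathbb R_+^{n-1}$. Each step of the path has exactly one endpoint of odd index, so
$$
w_t(0,u_1,\dots,u_n)=w_{t+m}(0,v_1,\dots,v_{j-1},0)\;w_{t+m}(0,v_{j+1},\dots,v_n).
$$
The last factor is $1$ if $j=n$. Integrating over the $v_k$ gives $b_j(t+m)\,a_{n-j}(t+m)$. Now integrate over $m$ and sum over $j$.

(b) Make the same substitution with $u_n=0$ held fixed. Since $n$ is even, this endpoint does not move. The second factor therefore integrates to $b_{n-j}(t+m)$.

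(c) By cyclic symmetry, $c_n(t)$ is $n$ times the integral over the set where $u_n$ is the smallest of all the coordinates. There put $m=u_n$ and $v_k=u_k-m$ for every $k$. The weight becomes $w_{t+2m}(0,v_1,\dots,v_{n-1},0)$, so $c_n(t)=n\int_0^\infty b_n(t+2m)\,dm$. ∎

## 4. The two factors

With respect to $L^2(-\infty,t)\oplus L^2(t,\infty)$, the operator $1-\gamma T\chi_t$ is block triangular, with diagonal blocks $1$ and $1-\gamma\chi_tT\chi_t$. The shift $x=t+u$ turns the second block into $1-H_t^2$, which is invertible because $\|H_t\|<1$. Thus $1-\gamma T\chi_t$ is invertible. By (3), $(1-H_t^2)Q_t=\phi(t+\cdot)$ in $L^2(\mathbb R_+)$. Therefore
$$
\det(1-\gamma T\chi_t)=\det(1-H_t^2),\qquad
\sqrt\gamma\,\big((1-\gamma T\chi_t)^{-1}g\big)(t+u)=Q_t(u)\quad(u>0).
\tag{4}
$$

**Proof of (A).** All terms in this paragraph are nonnegative, so Tonelli's theorem justifies each interchange. Summing Lemma 2(b) over even $n$ gives
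$$
\sum_{k\ge1}b_{2k}(\tau)=\int_\tau^\infty q(s)^2\,ds .
$$
Also $\operatorname{tr}H_t^{2k}=\|H_t^k\|_{\mathrm{HS}}^2=c_{2k}(t)$. Since $\|H_t\|<1$, Lemma 2(c) yields
$$
-\log\det(1-H_t^2)=\sum_{k\ge1}\frac{c_{2k}(t)}k
=\int_t^\infty\sum_{k\ge1}b_{2k}(\tau)\,d\tau
=\int_t^\infty(s-t)\,q(s)^2\,ds .
\tag{5}
$$
Together with (4), this is (A). ∎

**Proof of (B).** Let $E_\pm(t)=\sum_{n\ge0}(\pm1)^na_n(t)$. Multiply Lemma 2(a) by $(\pm1)^n$ and sum over $n\ge1$. Everything converges absolutely by (2), and we obtain
$$
E_\pm(t)=1\pm\int_t^\infty q(s)\,E_\pm(s)\,ds .
$$
So $E_\pm e^{\mp M}$ has derivative zero and tends to $1$ at $+\infty$. That is, $E_\pm=e^{\pm M}$. Taking the half-sum and half-difference,
$$
1+\int_0^\infty P_t=\sum_{k\ge0}a_{2k}(t)=\cosh M(t),\qquad
\int_0^\infty Q_t=\sum_{k\ge0}a_{2k+1}(t)=\sinh M(t).
$$
Now $\sqrt\gamma\,G(t+u)=\sqrt\gamma-\int_0^\infty\phi(t+u+v)\,dv$. Using (4) and $H_tQ_t=P_t$, we get
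$$
\begin{aligned}
\Gamma_{t\gamma}&=1-\int_0^\infty\sqrt\gamma\,G(t+u)\,Q_t(u)\,du\\
&=1+\int_0^\infty P_t-\sqrt\gamma\int_0^\infty Q_t
=\cosh M(t)-\sqrt\gamma\,\sinh M(t).
\end{aligned}
$$
This is (B). ∎

## 5. The Riemann–Hilbert problem

We prove (C) by showing that the jump condition is the Fourier transform of (3). Put $t=2x$.

**Half-line transforms.** For a Schwartz function $f$ on $\mathbb R$, define
$$
\tilde f(z)=\int_0^\infty f(u)e^{izu}\,du\quad(\operatorname{Im}z>0),\qquad
\tilde f(z)=-\int_{-\infty}^0f(u)e^{izu}\,du\quad(\operatorname{Im}z<0).
$$
This function is bounded, analytic off $\mathbb R$, and continuous up to $\mathbb R$ from each side. Its jump $\tilde f_+-\tilde f_-$ is the Fourier transform $\int_{\mathbb R}f(u)e^{izu}\,du$.

In both half-planes, integration by parts gives $\tilde f(z)=\frac iz\big(f(0)+\widetilde{f'}(z)\big)$. Applying this three times, we have, uniformly as $z\to\infty$,
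$$
\tilde f(z)=\frac{if(0)}z-\frac{f'(0)}{z^2}+O(z^{-3}).
\tag{6}
$$

**Existence.** The functions $P_t$ and $Q_t$ decay exponentially on $\mathbb R_+$. So $H_tP_t$ and $H_tQ_t$ are convolutions of a Gaussian with exponentially decaying functions, and hence are Schwartz functions on $\mathbb R$. By (3), $P_t$ and $Q_t$ are Schwartz functions too. Set
$$
A=1+\tilde P_t,\qquad B=\tilde Q_t,\qquad
X(z)=\begin{pmatrix}A(-z)&-iB(z)\\ iB(-z)&A(z)\end{pmatrix}.
$$
Condition 1 holds by construction. By (6), condition 3 holds, with
$$
X_1^{12}=-i\cdot iQ_t(0)=q(2x).
$$

It remains to check the jump. The Fourier transform of $\phi(t+\cdot)$ is
$$
\rho(z)=\sqrt\gamma\,e^{-z^2/4-itz}.
$$
By Fubini's theorem, the Fourier transform of $H_tf$ is $\rho(z)\tilde f_+(-z)$. Thus (3) becomes, for real $z$,
$$
B_+(z)-B_-(z)=\rho(z)A_+(-z),\qquad A_+(z)-A_-(z)=\rho(z)B_+(-z).
\tag{7}
$$
The boundary values of $X$ are
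$$
X_\pm(z)=\begin{pmatrix}A_\mp(-z)&-iB_\pm(z)\\ iB_\mp(-z)&A_\pm(z)\end{pmatrix}.
$$
Using (7) at $z$ for the first equality and at $-z$ for the second, we find
$$
X_-(z)\begin{pmatrix}1&-i\rho(z)\\0&1\end{pmatrix}
=\begin{pmatrix}A_+(-z)&-iB_+(z)\\ iB_+(-z)&A_+(z)\end{pmatrix}
=X_+(z)\begin{pmatrix}1&0\\ i\rho(-z)&1\end{pmatrix}.
$$
Hence
$$
X_+(z)=X_-(z)\begin{pmatrix}1-\rho(z)\rho(-z)&-i\rho(z)\\-i\rho(-z)&1\end{pmatrix}.
$$
This is condition 2, because $-i\rho(-z)=r(z)e^{2ixz}$, $-i\rho(z)=-\overline{r(z)}\,e^{-2ixz}$ and $\rho(z)\rho(-z)=|r(z)|^2$.

**Uniqueness.** The jump matrix has determinant $1$. So $\det X$ is continuous across $\mathbb R$, and therefore entire by Morera's theorem. It tends to $1$ at infinity, so $\det X\equiv1$ by Liouville's theorem. If $Y$ is another solution, then $YX^{-1}$ has no jump and tends to $I$. The same argument gives $Y=X$.

This proves (C) and completes the proof of Theorem 1. ∎

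## 6. Two by-products

Two further results of [BB], which are proved there by separate arguments, follow quickly. Neither is needed for Theorem 1.

**The decay of $y$.** For $t,u\ge0$ we have $\phi(t+u)\le\phi(t)$. Hence $b_n(t)\le\phi(t)\kappa(t)^{n-1}$, and
$$
\phi(t)\le q(t)\le\frac{\phi(t)}{1-\kappa(t)^2}\qquad(t\ge0).
$$
Since $\kappa(t)=\frac{\sqrt\gamma}2\operatorname{erfc}(t)$, this gives
$$
y(x;\gamma)=2i\sqrt{\gamma/\pi}\;e^{-4x^2}\big(1+O(e^{-8x^2})\big)\qquad(x\to+\infty).
$$

**The Ferrari–Spohn-type formula.** The kernel of $H_t$ is the restriction to $\mathbb R_+^2$ of a Schwartz function on $\mathbb R^2$. It is standard that such an operator is trace class, with trace equal to the integral of its kernel over the diagonal. So $\operatorname{tr}H_t^n=c_n(t)$ for all $n\ge1$. Lemma 2(c) and (5) give
$$
2\log\det(1\mp H_t)=-\sum_{n\ge1}(\pm1)^n\int_t^\infty b_n(s)\,ds=\log\det(1-H_t^2)\mp M(t).
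$$
Combining this with (4) and (B), we obtain the formula stated in [K]:
$$
F(t;\gamma)^2=\frac{1+\sqrt\gamma}2\det(1-H_t)^2+\frac{1-\sqrt\gamma}2\det(1+H_t)^2 .
$$
At $\gamma=1$ it reads $F(t;1)=\det(1-H_t)$. After the substitution $x=t+2u$, this is the formula $F(t;1)=\det(1-S\chi_t)$ of [BB], where $S(x,x')=\frac1{2\sqrt\pi}e^{-(x+x')^2/4}$.
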